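# The Identity Problem in abelian extensions of nilpotent and free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Identity Problem and the Group Problem in groups with an abelian normal subgroup, such as $\mathsf{SA}(2,\mathbb Z)=\mathbb Z^2\rtimes\mathsf{SL}(2,\mathbb Z)$. We prove that both problems are decidable in every finitely generated extension of a virtually nilpotent group by an abelian group. This extends Dong's theorem for metabelian groups. The main tool is a local–global principle for positivity in modules over nilpotent group rings. We also show that the quotient cannot be taken free or metabelian. Both problems are undecidable in $\mathbb Z^n\rtimes\mathsf{SL}(2,\mathbb Z)$ for a suitable action, and in every free solvable group of rank at least two and derived length at least three.

*Keywords:* Identity Problem, Group Problem, affine group, solvable group, positive polynomials.

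## 1. Introduction

### Algorithmic problems in semigroups

Fix a finitely generated group $\Gamma$, with elements given as words. For a finite set $\mathcal G\subseteq\Gamma$, write $\langle\mathcal G\rangle$ for the semigroup it generates. The classical questions ask whether a target lies in $\langle\mathcal G\rangle$ (*Semigroup Membership*) or in the group generated by $\mathcal G$ (*Group Membership*). This paper concerns two questions of Choffrut and Karhumäki [10].

1. *(Identity Problem)* Is the neutral element in $\langle\mathcal G\rangle$?
2. *(Group Problem)* Is $\langle\mathcal G\rangle$ a group?

Both are NP-complete in $\mathsf{SL}(2,\mathbb Z)$ [4] and undecidable in $\mathsf{SL}(4,\mathbb Z)$ [5]. They are decidable in nilpotent groups [7, 24], in virtually solvable matrix groups over algebraic numbers [8], and in metabelian groups [15]. In the last class Semigroup Membership is undecidable, already for $\mathbb Z\wr\mathbb Z$ [20]. See [14] for a survey.

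### Abelian extensions

Dong [13] proved that both problems remain NP-complete on passing from $\mathsf{SL}(2,\mathbb Z)$ to $\mathsf{SA}(2,\mathbb Z)$. This result and the metabelian one suggest a general question: over which quotients does decidability survive an abelian extension? Our main result gives a positive answer over every virtually nilpotent quotient.

**Theorem 1.1.** *Let $\Gamma$ be a finitely generated group with an abelian normal subgroup $A$ such that $\Gamma/A$ is virtually nilpotent. Then the Identity Problem and the Group Problem are decidable in $\Gamma$.*

The extension need not split, and $A$ may have torsion and infinite rank. Over the quotient $\mathsf{SL}(2,\mathbb Z)$, the answer depends on the action.

**Theorem 1.2.** *(i) Let $k$ be odd, and let $\mathsf{SL}(2,\mathbb Z)$ act on the lattice $\mathbb Z^{k+1}$ of binary forms of degree $k$. Both problems are decidable in $\mathbb Z^{k+1}\rtimes\mathsf{SL}(2,\mathbb Z)$.*

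*(ii) For some $n$ and some action, both problems are undecidable in $\mathbb Z^n\rtimes\mathsf{SL}(2,\mathbb Z)$.*

The case $k=1$ is the decidability statement of [13]. The group in (ii) is an integer matrix group with decidable Group Membership [12, 13]. Unlike $\mathsf{SL}(4,\mathbb Z)$, it contains no product of two non-abelian free groups.

**Theorem 1.3.** *Both problems are undecidable in $\mathbb Z\wr G$ whenever $G$ contains the free group $F_2$ or $\mathbb Z\wr\mathbb Z$. They are also undecidable in every free solvable group of rank at least two and derived length at least three.*

| Group | Identity and Group Problems |
|---|---|
| metabelian | decidable [15] |
| abelian-by-(virtually nilpotent) | **decidable** |
| free solvable, rank $\ge2$, derived length $\ge3$ | **undecidable** |
| $\mathsf{SA}(2,\mathbb Z)$ | NP-complete [13] |
| $\mathbb Z^{k+1}\rtimes\mathsf{SL}(2,\mathbb Z)$, forms of odd degree | **decidable** |
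| $\mathbb Z^n\rtimes\mathsf{SL}(2,\mathbb Z)$, suitable action | **undecidable** |

*Table 1. Results of this paper are in bold.*

The proof of Theorem 1.1 begins as in [15]. Words become flows on a Cayley graph, and one looks for a positive flow with connected support. For abelian quotients, positivity is governed by a theorem of Einsiedler, Mouat and Tuncel [16], and connectivity by the faces of Newton polytopes [15]. Both tools rely on commutativity.

We extend the positivity theorem to nilpotent groups by constructing an order unit. The construction uses a nilpotent version of a geometric lemma of Bieri and Strebel [6]. (For order units in commutative real algebra, see [9].) We then express connectivity as positivity in one more variable.

## 2. Preliminaries

### Words and semidirect products

A *null word* is a non-empty word over $\mathcal G$ that represents the neutral element.

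**Lemma 2.1** ([13, Section 2]). *The semigroup $\langle\mathcal G\rangle$ is a group if and only if some null word uses every letter. It contains the neutral element if and only if some non-empty subset of $\mathcal G$ generates a group.*

It therefore suffices to prove decidability for the Group Problem, and undecidability for the Identity Problem.

If $G$ acts on an abelian group $V$, we multiply in $V\rtimes G$ by $(g,v)(h,w)=(gh,v+gw)$. Thus
$$(g_1,v_1)\cdots(g_m,v_m)=\Big(g_1\cdots g_m,\ \sum_j g_1\cdots g_{j-1}v_j\Big).\tag{1}$$
This word *visits* the elements $g_1\cdots g_j$, for $0\le j\le m$. Inserting a letter $(1,v)$ at a visit to $g$ adds $gv$ to the second coordinate. The wreath product $\mathbb Z\wr G$ is $\mathbb Z[G]\rtimes G$.

### Group rings

All modules are left modules. We use the standard algorithms for subgroups of polycyclic-by-finite groups [2], together with the following theorem.

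**Theorem 2.2** ([17, 1, 2]). *If $G$ is polycyclic, then $\mathbb Z[G]$ is Noetherian. Given $G$ and finitely many elements of a finitely presented $\mathbb Z[G]$-module, one can decide membership in the submodule they generate, and compute generators for their module of relations.*

In particular, kernels and intersections are computable. We also need an elimination lemma, of the kind used for Group Membership in [23].

**Lemma 2.3.** *Let $G\le G'$ be finitely generated nilpotent groups. Given a submodule $L\le\mathbb Z[G']^n$, one can compute generators of the $\mathbb Z[G]$-module $L\cap\mathbb Z[G]^n$.*

*Proof.* One can compute a subnormal series with cyclic factors from $G$ to $G'$. So assume that $G$ is normal and $G'/G$ is generated by $x$. If the index is finite, Theorem 2.2 applies over $\mathbb Z[G]$.

Otherwise put $E_{a,b}=\bigoplus_{j=a}^b x^j\mathbb Z[G]^n$, and translate the generators of $L$ into some $E_{0,N}$ with $N\geq1$. Let $U\subseteq E_{0,N}$ be the smallest $\mathbb Z[G]$-module that contains them and satisfies
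$$x(U\cap E_{0,N-1})\subseteq U,\qquad x^{-1}(U\cap E_{1,N})\subseteq U.$$
It can be computed by iteration, which stops by Noetherianity.

Write $f\in L\cap E_{0,N}$ as $\sum_{j=a}^bx^ju_j$, with $u_j\in U$ and $a\le0\le b$. If $b>0$, the component of degree $b+N$ vanishes. Then $xu_b\in U$, and we can decrease $b$. Similarly we can increase $a$ if $a<0$. Hence $U=L\cap E_{0,N}$, and the required module is $U\cap E_{0,0}$. ∎

### Cones

A *cone* in a $\mathbb Q$-vector space $V$ is a subset $P\ni0$ closed under sums and positive rational multiples. An element $u\in P$ is an *order unit* if every $v\in V$ satisfies $nu+v\in P$ for some $n\in\mathbb N$. The next lemma is a form of the fixed ray property of Conze and Guivarc'h [11].

**Lemma 2.4.** *Let a nilpotent group $G$ act linearly on $V$, preserving a cone $P\ne V$ that has an order unit $u$. Then there are a linear map $\psi:V\to\mathbb R$ and a homomorphism $r:G\to\mathbb R_{>0}$ such that*
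$$\psi\ge0\text{ on }P,\qquad\psi(u)=1,\qquad\psi(gv)=r(g)\psi(v).$$

*Proof.* Since $P\ne V$, we have $-u\notin P$. So $v\mapsto\inf\{c\in\mathbb Q:cu-v\in P\}$ is finite and sublinear, and takes the values $\pm1$ at $\pm u$. By Hahn–Banach, the set $\Omega$ of linear maps with $\psi\ge0$ on $P$ and $\psi(u)=1$ is non-empty. It is convex and compact for pointwise convergence, and $G$ preserves $\mathbb R_{>0}\Omega$.

Choose a minimal non-empty compact convex $\Omega_0\subseteq\Omega$ such that $\mathbb R_{>0}\Omega_0$ is invariant. Let $Z$ be the normal subgroup of elements that act on it by a scalar. It suffices to show that $Z=G$.

Otherwise take $z\notin Z$ central modulo $Z$. The Schauder–Tychonoff theorem gives $\psi\in\Omega_0$ with $z\psi=\lambda\psi$. For $g\in G$, there is $c>0$ such that $zg$ acts as $c\,gz$. Thus $g^k\psi$ has eigenvalue $c^k\lambda$ for every $k\in\mathbb Z$. The eigenvalues of $z$ on $\Omega_0$ are bounded by compactness, so $c=1$. The $\lambda$-eigenvectors are therefore preserved by $G$. Minimality gives $z\in Z$, a contradiction. ∎

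## 3. Overview of the decision procedure

In this section we state three propositions and deduce Theorem 1.1 from them. They are proved in Sections 4 and 5.

Call $f\in\mathbb Z[G]^K$ *non-negative* if all its coefficients are non-negative. Call it *positive* if, in addition, each of its $K$ coordinates is non-zero. A submodule is *positive* if it contains a positive element.

Let $\Gamma$ and $A$ be as in Theorem 1.1. Fix a nilpotent normal subgroup $Q_0$ of finite index in $Q=\Gamma/A$. Given $\mathcal G=\{s_1,\dots,s_k\}$, let $H\le Q$ be the group generated by the images $\bar s_j$, and put $G=H\cap Q_0$.

Let $\mathcal X$ be the directed graph with vertex set $H$ and an edge $(h,j)$ from $h$ to $h\bar s_j$ for all $h,j$. It is connected as an undirected graph. The group $G$ acts freely, with finitely many orbits of edges and vertices, say $K$ and $L$. After choosing representatives, integer combinations of edges form $\mathbb Z[G]^K$, and those of vertices form $\mathbb Z[G]^L$.

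For an edge $e$, let $\sigma e$ be its source, and let $\partial e$ be its source minus its target. A *circulation* is an element of $\ker\partial$. It is *connected* if its support is a connected subgraph.

Choose lifts $\tilde h\in\Gamma$ of the vertices. Give the edge $(h,j)$, with target $h'$, the *value* $\tilde h s_j\tilde h'^{-1}\in A$, and extend additively. A closed path at $h$ with label $w$ has value $\tilde hw\tilde h^{-1}$. Since $A$ is abelian, the value map is $H$-equivariant on circulations. Let $M$ be the module of circulations with trivial value.

**Lemma 3.1.** *Generators of $M$ can be computed. The semigroup $\langle\mathcal G\rangle$ is a group if and only if $M$ contains a connected positive element.*

*Proof.* As $Q$ is finitely presented, $A$ is a finitely generated, hence finitely presented, $\mathbb Z[Q_0]$-module. A word that is trivial in $Q$ can be evaluated in this module by writing it as a product of conjugates of relators. Compute generators of $\ker\partial$, their values, and the $\mathbb Z[Q_0]$-relations among these values. Lemma 2.3 gives the $\mathbb Z[G]$-relations, and hence $M$.

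An Euler tour of a connected positive element of $M$ spells a null word using every letter. Conversely, such a word gives a connected non-negative $f\in M$ whose $H$-translates cover all edges. Take a finite connected subgraph meeting every $G$-orbit of edges. For each of its edges take a translate of $f$ containing it. The sum is connected and positive. ∎

Now let $G$ be any finitely generated nilpotent group and $M\le\mathbb Z[G]^K$ any submodule. A *direction* is a non-zero homomorphism $\chi:G\to\mathbb R$. The *height* of a monomial $ge_i$ is $\chi(g)$. For $w=(\chi,\alpha)$ with $\alpha\in\mathbb R^K$, its *weight* is $\chi(g)+\alpha_i$.

Let $\operatorname{in}_w(f)$ be the part of $f$ of largest weight. Let $\operatorname{in}_w(M)$ be the module generated by these parts, for $f\in M$. It is graded by weight, and each of its homogeneous elements is some $\operatorname{in}_w(f)$ with $f\in M$. Call $\chi$ *good for $M$* if $\operatorname{in}_{(\chi,\alpha)}(M)$ is positive for some $\alpha$.

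**Proposition 3.2.** *The module $M$ is positive if and only if both conditions hold:*

*(a) there are no homomorphism $r:G\to\mathbb R_{>0}$ and non-zero $y\in\mathbb R_{\ge0}^K$ with $\sum_iy_i\,r(f_i)=0$ for all $f\in M$;*

*(b) every direction is good for $M$.*

Here $r$ is extended linearly to $\mathbb Z[G]$. For $G=\mathbb Z^d$ this is essentially the theorem of [16].

**Proposition 3.3.** *Given $G$ and $M$, one can decide whether $M$ is positive. One can also compute the set of good directions, as a Boolean combination of rational linear inequalities.*

For connectivity, return to the module $M$ of Lemma 3.1. Put $\tilde G=G\times\langle t\rangle$, with $t$ of infinite order, and write $f(1)$ for evaluation at $t=1$. Let $\tilde M$ be the module of all $(f,h,p,q)$, with $f,h,p\in\mathbb Z[\tilde G]^K$ and $q\in\mathbb Z[\tilde G]^L$, such that
$$f(1)\in M,\qquad p=f+(t-1)h,\qquad q(1)=\partial h(1)-\sigma f(1).\tag{2}$$
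Its generators are computable by Theorem 2.2. We extend directions of $G$ to $\tilde G$ by $\chi(t)=0$.

**Proposition 3.4.** *The module $M$ contains a connected positive element if and only if $M$ is positive and every direction of $G$ is good for $\tilde M$.*

*Proof of Theorem 1.1.* By Lemma 3.1 and Proposition 3.4, Algorithm 1 decides the Group Problem. Lemma 2.1 then gives the Identity Problem. ∎

> **Algorithm 1.** Input: a finite set $\mathcal G\subseteq\Gamma$.
>
> 1. Compute $G$, $M$ and $\tilde M$. (Lemma 3.1)
> 2. If $M$ is not positive, return **False**. (Proposition 3.3)
> 3. Compute the good directions for $\tilde M$. (Proposition 3.3)
> 4. Return **True** if they include every direction with $\chi(t)=0$, and **False** otherwise.

## 4. Positive elements

In this section we prove Propositions 3.2 and 3.3.

### 4.1 The local–global principle

The first lemma says that one can reach a bounded region of $G$ if one can make progress in every direction. This holds even though directions do not see the commutator subgroup.

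**Lemma 4.1.** *For each direction $\chi$, let $D_\chi\subseteq G$ be a finite set on which $\chi<0$. Call $X\subseteq G$ closed if $gD_\chi\subseteq X$ implies $g\in X$, for all $g$ and $\chi$. There is a finite set $B$ such that $G$ is the only closed set containing $B$.*

*Proof.* Write $\operatorname{cl}(Y)$ for the smallest closed set containing $Y$. Then $\operatorname{cl}(gY)=g\operatorname{cl}(Y)$. Every element of $\operatorname{cl}(Y)$ lies in the closure of a finite subset of $Y$. We use induction on the nilpotency class.

Suppose $G$ is abelian, and fix a Euclidean norm on $G\otimes\mathbb R$. By compactness of the sphere, there are $\varepsilon>0$ and finitely many sets $D_\chi$ with the following property. For each unit vector $x$, one of them satisfies $\langle x,d\rangle\le-\varepsilon$ for all its elements $d$. If $|g|$ is large, the choice $x=g/|g|$ gives
$$|gd|^2\le|g|^2-2\varepsilon|g|+O(1)\le|g|^2-1.$$
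So a large ball serves as $B$.

Otherwise let $Z$ be the last non-trivial term of the lower central series. It is central, and all directions vanish on it. For any $E$, the set $\operatorname{cl}(ZE)$ is $Z$-invariant, so its image in $G/Z$ is closed. By induction, $\operatorname{cl}(ZE)=G$ for some finite $E\ni1$.

Let $\Sigma$ be a finite symmetric generating set of $G$. There is a finite $Z_0\subseteq Z$ with $\Sigma E\subseteq\operatorname{cl}(Z_0E)$. Since $Z$ is central, induction on $\ell$ gives
$$\Sigma^\ell E\subseteq\operatorname{cl}(Z_0^\ell E).$$
The group $Z$ is generated by finitely many central commutators, and these satisfy $[x,y]^{k^2}=[x^k,y^k]$. So the elements of $Z_0^\ell E$ have word length $O(\sqrt\ell)$. Every sufficiently long element thus lies in the closure of shorter elements. Again a large ball serves as $B$. ∎

**Lemma 4.2.** *Let $\chi$ be good for $M$. For every monomial $m$ and every $T$, there is $f\in M$ such that all negative coefficients of $f-m$ occur at height at most $-T$.*

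*Proof.* Choose $w=(\chi,\alpha)$ with $\operatorname{in}_w(M)$ positive. The homogeneous components of a positive element are non-negative. After translating them, we find for each $i$ an element $f^i\in M$ such that $\operatorname{in}_w(f^i)$ is non-negative and involves $e_i$. For some $\varepsilon>0$, all negative terms of $f^i-e_i$ have weight at most $\alpha_i-\varepsilon$.

Start with $f=0$. For each negative term $-c\,ge_i$ of $f-m$, add $c\,gf^i$ to $f$. Each round lowers the largest weight of a negative term by at least $\varepsilon$, so finitely many rounds suffice. ∎

*Proof of Proposition 3.2.* A positive $f\in M$ gives (a) immediately. It gives (b) on taking $-\alpha_i$ to be the largest height in $f_i$.

Conversely, assume (a) and (b). Let $V=(\mathbb Z[G]^K/M)\otimes\mathbb Q$, and let $P\subseteq V$ be the cone generated by the monomials. By Lemma 4.2, each direction $\chi$ has a finite set $D_\chi$ on which $\chi<0$, such that for all $i$,
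$$-e_i\in P-\sum_{d\in D_\chi}\sum_j\mathbb N\,de_j.\tag{3}$$
Take $B$ from Lemma 4.1, and put $u=\sum_{g\in B}\sum_ige_i$.

Let $X$ be the set of $g$ such that, for some $n$, all the elements $nu-ge_i$ lie in $P$. It contains $B$. It is closed, by (3) and the invariance of $P$. Hence $X=G$, and $u$ is an order unit.

If $P\ne V$, Lemma 2.4 gives $r$ and $y_i=\psi(e_i)$ that violate (a). Therefore $-\sum_ie_i\in P$. Clearing denominators and torsion gives a positive element of $M$. ∎

### 4.2 Computing all initial modules

The next lemma adapts universal Gröbner bases to $\mathbb Z[G]$. The compactness argument follows Sikora [25].

**Lemma 4.3.** *One can compute a finite set $\mathcal U\subseteq M$ such that $\operatorname{in}_w(\mathcal U)$ generates $\operatorname{in}_w(M)$ for every $w$.*

*Proof.* **Homogenization.** Let $\pi:G\to\mathbb Z^d$ be the largest free abelian quotient, with kernel $G_0$. Give $(g,n)\in G\times\mathbb Z$ the *degree* $n$ and the *multidegree* $(\pi(g),\,n-\sum_j\pi(g)_j)$. The elements with multidegree in $\mathbb N^{d+1}$ span a ring $R$. It is an iterated skew polynomial ring over $\mathbb Z[G_0]$, so it is Noetherian.

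Translate the generators of $M$ so that $\pi$ maps their supports into $\mathbb N^d$, and place them in one large degree. They generate a graded module $M^+\le R^K$. The map $(g,n)\mapsto g$ sends $M^+$ into $M$ and is injective in each degree. Every element of $M$ has a translate that is the image of a homogeneous element of $M^+$. So we may work with such elements.

**Reduction.** A *position* is a pair $(\mu,i)$ consisting of a multidegree and a coordinate. A *term* of $f$ is its whole component in one position. A total group order $\prec$ on $\mathbb Z^{d+1}\times\mathbb Z^K$ orders the positions, and so defines leading terms.

Let $\mathcal U\subseteq M^+$ be a finite set of non-zero homogeneous elements. Let $I$ be the $R$-module generated by their leading terms. A non-zero term of $f$ that lies in $I$ can be cancelled by subtracting translates of elements of $\mathcal U$ whose leading terms have that position. Apart from this term, only smaller positions change. Such *reductions* terminate, since each degree has finitely many positions. They are effective by Theorem 2.2 for $G_0$.

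Call $\mathcal U$ a *basis for $\prec$* if $I$ contains the leading term of every homogeneous element of $M^+$. Every such element then reduces to zero, whichever reductions are chosen. Bases exist by Noetherianity.

**One basis for all orders.** Let $\mathcal U$ be a basis for $\prec$, and suppose $\prec'$ selects the same leading terms in $\mathcal U$. A reduction of $f$ to zero for $\prec$ is also one for $\prec'$. The $\prec'$-leading term of $f$ is unchanged until it is cancelled, so it lies in $I$. Thus $\mathcal U$ is a basis for all orders in an open neighbourhood of $\prec$. The space of group orders is compact. Hence a finite union of bases is a basis for every order.

Given $w$, use an order refining the weight. Reduction writes $f$ as an integer combination of translates of basis elements, none of larger weight than $f$. Taking parts of top weight gives the required property.

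**Finding it.** Enumerate the finite sets $\mathcal U$ that contain the generators of $M^+$. Only finitely many choices of leading terms come from orders, and linear programming lists them. For each choice, apply Buchberger's test as follows.

At a position $(\mu,i)$, consider those $u\in\mathcal U$ whose leading term can be moved there by a group element $g_u\in R$. Compute generators for the $\mathbb Z[G_0]$-relations among the leading terms of the $g_uu$. For each generator $(c_u)$, check that $\sum c_ug_uu$ reduces to zero.

Let $\mu_0$ be the coordinatewise maximum of the leading multidegrees. Relations at $\mu$ are translates of relations at $\min(\mu,\mu_0)$. So only the finitely many positions with $\mu\le\mu_0$ need checking.

A basis passes the test. Conversely, suppose the test is passed, and write a homogeneous $f\in M^+$ as a combination of translates of elements of $\mathcal U$. If the highest leading terms cancel, the test lets us replace those summands by lower ones. Eventually they do not cancel, and then the leading term of $f$ lies in $I$. ∎

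*Proof of Proposition 3.3.* We use induction on the Hirsch length of $G$. Condition (a) need only be tested on generators of $M$, and $r$ ranges over $\mathbb R_{>0}^d$. So it is a first-order sentence over the reals, decidable by Tarski's theorem. It remains to compute the good directions. If $G$ is finite, there are none.

Take $\mathcal U$ from Lemma 4.3. Comparing the weights of the monomials in $\mathcal U$ divides the space of all $w$ into finitely many rational polyhedral cells. On each cell, $\operatorname{in}_w(M)$ is constant. In each cell containing a point with $\chi\ne0$, choose a rational such point $w=(\chi,\alpha)$.

Write $\chi(G)=c\mathbb Z$ with $c>0$, and put $G_1=\ker\chi$. Choose $g_i$ so that $g_ie_i$ has weight in $[0,c)$. The monomials with weight in $[0,c)$ span the free $\mathbb Z[G_1]$-module with basis $(g_ie_i)_i$. Its intersection $M_1$ with $\operatorname{in}_w(M)$ is generated by the elements of $\operatorname{in}_w(\mathcal U)$, translated into this range.

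The module $\operatorname{in}_w(M)$ is positive if and only if $M_1$ is. Indeed, one can translate each homogeneous component of a positive element into the range and add them. As $G_1$ has smaller Hirsch length, we can decide this. The good directions are the non-zero $\chi$ in the projections of the positive cells. ∎

## 5. Connected elements

In this section we prove Proposition 3.4. In (2), the flow $h$ drains every vertex used by $f$. The variable $t$ confines $h$ to the support of $f$ without bounding its size.

*Proof of Proposition 3.4.* **Necessity.** Let $f\in M$ be connected and positive, and let $\chi$ be a direction of $G$. By adding translates as in Lemma 3.1, we may assume that the support of $f$ contains vertices $v_0$ and $gv_0$ with $\chi(g)>0$. The support is strongly connected, because $f$ is a non-negative circulation.

Obtain $h_0$ by adding to $f$ many copies of a path, inside the support, from each vertex to $v_0$. Then $q=\partial h_0-\sigma f$ is strictly positive at every vertex of the support other than $v_0$. For large $m$, the element
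$$\big(mf,\ (1+t+\dots+t^{m-1})h_0,\ mf+(t^m-1)h_0,\ mq\big)\in\tilde M$$
has its first three entries positive. Its only negative coefficient is at $v_0$, which lies below $gv_0$. In every coordinate, the part of largest height is therefore non-zero and non-negative. Choosing $\alpha$ to give these parts equal weight shows that $\chi$ is good.

**Sufficiency.** Fix a positive $f_0\in M$. We first prove the following claim.

*For each direction $\chi$ and each vertex $v$, there is a non-negative element of $M$ whose support contains $v$ and has a vertex of negative height in every component.*

Let $e$ be an edge at $v$, and let $T$ be large. Lemma 4.2 gives $(f,h,p,q)\in\tilde M$ that is non-negative above height $-T$, with $f(1)$ positive on $e$. Cover the negative edges of $f(1)$ by adding translates of $f_0$. This gives a non-negative $f'\in M$. It agrees with $f(1)$ above height $-T+C$, where $C$ does not depend on $T$.

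Suppose all vertices of a component $Y$ of its support have non-negative height. Since $T$ is large, all edges incident to $Y$ lie above height $-T+C$. On an edge with exactly one endpoint in $Y$ we have $f(1)=0$, and hence $p(1)=0$. Non-negativity gives $f=p=0$ on this edge, so $h=0$ there as well.

It follows that $\partial h(1)$ sums to zero over the vertices of $Y$. But $\partial h(1)=q(1)+\sigma f(1)$ has a strictly positive sum there. This contradiction proves the claim.

Define the *block* of $g\in G$ to be the $g$-translate of the set of representative vertices. Apply the claim to each representative. We obtain a finite set $D_\chi$, with $\chi<0$ on it, whose blocks meet all the resulting components. Take $B$ from Lemma 4.1.

Call a vertex $v$ *anchored* if there is a non-negative $f_v\in M$ such that every component of $\operatorname{supp}(f_v)\cup\{v\}$ meets a block of $B$. The vertices in the blocks of $B$ are anchored.

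Suppose all vertices in the blocks of $gD_\chi$ are anchored, and let $v$ lie in the block of $g$. Translate the element given by the claim, and add $f_{v'}$ for one anchored vertex $v'$ in each of its components. This anchors $v$. By Lemma 4.1, all vertices are anchored.

Finally, take a sum of translates of $f_0$ whose support contains a connected subgraph including all blocks of $B$. Add $f_v$ for one vertex $v$ in each component of this sum. The result is positive and connected. ∎

## 6. Affine groups over $\mathsf{SL}(2,\mathbb Z)$

In this section we prove Theorem 1.2.

### 6.1 Forms of odd degree

*Proof of Theorem 1.2(i).* If the linear parts of $\mathcal G$ do not generate a group as a semigroup, then neither does $\mathcal G$. This is decidable [10], so suppose they generate a group $H$. We can decide whether $H$ is virtually solvable [3], and in that case [8] applies. Otherwise $H$ is Zariski dense, and we show that $\langle\mathcal G\rangle$ is a group.

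Let $C$ be the closed convex cone generated by $N=\{z:(1,z)\in\langle\mathcal G\rangle\}$. For $g\in H$, choose $(g,v)$ and $(g^{-1},v')$ in $\langle\mathcal G\rangle$. For $z\in N$,
$$(g,v)(1,z)^m(g^{-1},v')=(1,\ m\,gz+v+gv').$$
Letting $m\to\infty$ shows that $C$ is $H$-invariant.

Suppose $C$ is not a subspace. By irreducibility, both $C$ and its dual cone $C^*$ have interior. Let $x$ be an eigenvector of an element of $H$ of trace greater than $2$. The form $\det(x,\cdot)^k$ and the evaluation map $\mathrm{ev}_x$ are eigenvectors for simple extreme eigenvalues. Iterating on generic points of the two cones gives signs $\epsilon,\epsilon'$ with
$$\epsilon\det(x,\cdot)^k\in C,\qquad\epsilon'\,\mathrm{ev}_x\in C^*.$$
By invariance, both $\epsilon\epsilon'\det(x,gx)^k$ and $\epsilon\epsilon'\det(gx,x)^k$ are non-negative for all $g\in H$. Since $k$ is odd, $H$ preserves $\mathbb Rx$, a contradiction.

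So $C$ is a subspace. A dense convex cone in a finite-dimensional space is the whole space, so $N$ positively spans $C$. Take $z\in N$ arising from a word that uses every letter. Since $N$ consists of integer vectors, some $-mz$ with $m\ge1$ lies in $N\cup\{0\}$. Lemma 2.1 completes the proof. ∎

### 6.2 An undecidable action

By Mihailova's theorem [22], there is a finitely generated $H\le\mathsf{SL}(4,\mathbb Z)$ with undecidable membership problem. Let $\mathsf{SL}(4,\mathbb Z)$ act on $U=\mathbb Z\oplus\mathbb Z^{4\times4}\oplus\mathbb Z^{4\times4}$ by $h(c,X,Y)=(c,hX,hYh^\top)$. Put
$$u=(1,I,I),\qquad\varphi(c,X,Y)=4c-2\operatorname{tr}X+\operatorname{tr}Y,\qquad\tau(x)=x+10^4\varphi(x)u.$$
We write $\|\cdot\|$ for the Frobenius norm and $|\cdot|$ for the Euclidean norm on $U\otimes\mathbb R$. Then $\varphi(hu)=\|h-I\|^2$. In particular $\varphi(u)=0$, so $\tau^k(x)=x+10^4k\varphi(x)u$ for all $k\in\mathbb Z$.

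Let $F$ be the free group on $\tau$ and the generators of $H$. Let $\Sigma$ consist of these letters and their inverses. The group $F$ acts on the lattice $V$ of integer quadratic forms on $U$, by $(\gamma a)(x)=a(\gamma^{-1}x)$.

Given $g\in\mathsf{SL}(4,\mathbb Z)\setminus\{I\}$, put $\varphi_g=\varphi\circ g^{-1}$ and
$$b=\big(500\|g\|^2\varphi_g\big)^2-\varphi^2,\qquad\mathcal G_g=\{(s,b):s\in\Sigma\cup\{1\}\}\subseteq V\rtimes F.$$

**Lemma 6.1.** *If $g\notin H$, then $(\gamma b)(u)>0$ for all $\gamma\in F$.*

*Proof.* Let $\mathcal N=\{c(u+y):c\ne0,\ |y|\le1/108\}$. We have $|u|=3$, $|\varphi(x)|\le6|x|$ and $|hx|\le\|h\|^2|x|$. If $h\in\mathsf{SL}(4,\mathbb Z)\setminus\{I\}$, then $\|h\|\le3\|h-I\|$. For $|y|\le1/108$, this gives
$$|\varphi(h(u+y))|\ge\|h\|^2/9-\|h\|^2/18,\qquad|h(u+y)|\le4\|h\|^2.$$
Hence
$$|hx|\le72\,|\varphi(hx)|\qquad(x\in\mathcal N,\ h\ne I).\tag{4}$$
As $72/10^4<1/108$, we get $\tau^kh\mathcal N\subseteq\mathcal N$ for $k\ne0$ and $h\ne I$. Also $\tau u=u$. So every $z\in Fu$ has the form $hx$, with $h\in H$ and $x\in\mathcal N$.

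Since $g^{-1}h\ne I$, inequality (4) yields
$$|\varphi(z)|\le6\|g\|^2|g^{-1}z|\le432\|g\|^2|\varphi_g(z)|,$$
with $\varphi_g(z)\ne0$. Thus $b(z)>0$. ∎

**Lemma 6.2.** *If $g\in H$, there is a null word over $\mathcal G_g$ whose visited elements form a ball of positive radius around $1\in F$.*

*Proof.* Let $W$ be the real span of $Fb$, and $C$ its closed convex cone. For any form $a$,
$$k^{-2}\tau^ka\to10^8a(u)\varphi^2\qquad(k\to\infty).$$
Now $b(u)>0$, while $(g^{-1}b)(u)=-\varphi(gu)^2<0$. So $\pm\varphi^2\in C$. Applying $g$ gives $\pm\varphi_g^2\in C$. Hence $-b\in C$ and $C=W$. It follows that finitely many forms $\gamma_ib$ positively span $W$.

Take a closed walk from $1$ that visits exactly a ball containing all the $\gamma_i$. The corresponding word represents some $(1,v)$ with $v\in W$. For some $m\ge1$, the vector $-mv$ is a non-negative integer combination of the $\gamma_ib$. Repeat the walk $m$ times, and insert letters $(1,b)$ at the $\gamma_i$ accordingly. ∎

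*Proof of Theorem 1.2(ii).* By (1) and the two lemmas, $\mathcal G_g$ has a null word if and only if $g\in H$. So the Identity Problem is undecidable in the fixed group $V\rtimes F$.

The group $\mathsf{SL}(2,\mathbb Z)$ contains free groups of every finite rank at least two with finite index. Embed $F$ in this way. The induced module $\mathbb Z[\mathsf{SL}(2,\mathbb Z)]\otimes_{\mathbb Z[F]}V$ is a lattice $\mathbb Z^n$, and $\mathbb Z^n\rtimes\mathsf{SL}(2,\mathbb Z)$ contains $V\rtimes F$. ∎

## 7. Wreath products and free solvable groups

In this section we prove Theorem 1.3. If $H\le G$, then $\mathbb Z\wr H\le\mathbb Z\wr G$. So the only wreath products we need to treat are those over $F_2$ and $\mathbb Z\wr\mathbb Z$.

### 7.1 The group $\mathbb Z\wr F_2$

Keep the notation of Section 6.2. Let $F$ act on the first factor of $\mathbb Z[F]\otimes V$. Embedding $F$ in $F_2$ with infinite index embeds $(\mathbb Z[F]\otimes V)\rtimes F$ in $\mathbb Z\wr F_2$.

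Define $\pi(\gamma\otimes v)=\gamma v$. Let $\mathcal R$ be the set of elements $x\otimes e-1\otimes xe$, where $x$ is a free generator and $e$ is a basis vector of $V$. Each $F$-translate of such an element is supported on an edge of the Cayley tree. Removing leaves one at a time shows that these translates are linearly independent. It also shows that every element of $\ker\pi$ supported in a ball is an integer combination of translates supported in that ball.

Use the letters
$$(s,1\otimes b)\ \ (s\in\Sigma\cup\{1\}),\qquad(1,r),\ (1,-sr)\ \ (r\in\mathcal R,\ s\in\Sigma).$$
If $g\notin H$, applying $\pi$ and Lemma 6.1 shows that a null word has no letter of the first kind. The other letters are linearly independent, so there is no null word.

If $g\in H$, the word from Lemma 6.2 lifts to a word representing $(1,f)$, where $f\in\ker\pi$ is supported in the visited ball. For $\gamma$ in this ball, we can add $\gamma r$ at a visit to $\gamma$, and $-\gamma r$ at a visit to a neighbour of $\gamma$. So $f$ can be cancelled. ∎

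### 7.2 The group $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$

We use the following theorem of Kari, which rests on Hooper's work [18].

**Theorem 7.1** ([19]). *The following problem is undecidable. The input consists of finitely many closed unit squares $U_i\subseteq\mathbb R^2$ with integer corners, and rational affine maps $f_i$. The question is whether there is an infinite sequence $(x_n)$ such that, for each $n$, some $i$ satisfies $x_n\in U_i$ and $x_{n+1}=f_i(x_n)$.*

By compactness, we may index the sequence by $\mathbb Z$. If $c_i$ is the lower left corner of $U_i$, then $x\in U_i$ means that
$$x-c_i=(y_1^2,y_2^2),\qquad c_i+(1,1)-x=(y_3^2,y_4^2)$$
for some $y\in\mathbb R^4$. Put $z=(x,y)\in\mathbb R^6$. Express conjunctions by sums of squares, and disjunctions by products. We obtain a non-zero polynomial $\Phi\ge0$ such that the question becomes the solvability of
$$\Phi(z_n,z_{n+1})=0\qquad(n\in\mathbb Z).\tag{5}$$
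Solutions obey a computable bound. After an affine change of variables and clearing denominators, we may assume that $\Phi$ has integer coefficients and that all solutions have $z_n\in(\tfrac12,2)^6$.

Let $G=\mathbb Z^6\wr\mathbb Z=B\rtimes\langle t\rangle$, which embeds in $\mathbb Z\wr\mathbb Z$. Here $B$ is free abelian on the elements $a_{n,j}=t^na_jt^{-n}$. View $\Phi$ as an element of $\mathbb Z[B]$, in the variables $a_{0,j}$ and $a_{1,j}$. With $s$ ranging over the $a_j^{\pm1}$ and $t^{\pm1}$, take the following letters in $\mathbb Z[G]\rtimes G$:
$$(s,1),\qquad(1,2s-1),\qquad(1,1),\qquad(1,-\Phi).\tag{6}$$

**Lemma 7.2.** *There is a null word over (6) if and only if (5) has no solution. In that case, there is one whose first coordinates spell a freely trivial word.*

*Proof.* Given a solution, define a character of $B$ by $r(a_{n,j})=z_{n,j}$. Define $\psi:\mathbb Z[G]\to\mathbb R$ by $\psi(at^n)=r(a)$ for $a\in B$. Then $\psi$ vanishes on all translates of $\Phi$. It is strictly positive on all translates of $1$ and of $2s-1$. By (1), a null word could only use the letter $(1,-\Phi)$, which has infinite order.

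Now suppose there is no solution. Let $P\subseteq\mathbb Q[G]$ be the cone generated by the translates of $1$, of $-\Phi$, and of the elements $2s-1$. If $g$ has word length $\ell$, then $2^\ell-g\in P$. So $1$ is an order unit, and hence so is every $g\in G$.

If $P\ne\mathbb Q[G]$, apply Lemma 2.4 to the abelian group $B$, and put $z_{n,j}=r(a_{n,j})$. Then $\psi(t^n)>0$ and
$$0\le\psi(-t^n\Phi)=-\Phi(z_n,z_{n+1})\,\psi(t^n).$$
This solves (5), a contradiction. So for some integer $m\ge1$, the element $-m$ is a sum of the above translates, say by elements $g_1,\dots,g_\nu$.

Choose a finite subtree of the Cayley graph, with at least one edge, that contains $1$ and all the $g_i$. Walk around it from $1$, crossing each edge once in each direction. The resulting word represents $(1,f)$, where $f\ge0$ is supported on the tree.

Insert letters $(1,2s-1)$, working from the leaves inward, to turn $f$ into a non-negative integer. Insert letters $(1,1)$ to make this integer a multiple of $m$. Finally cancel it by insertions at the $g_i$. ∎

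Together with Theorem 7.1, this proves undecidability in $\mathbb Z\wr(\mathbb Z\wr\mathbb Z)$.

### 7.3 Free solvable groups

Every free solvable group in Theorem 1.3 contains $\Gamma=F_2/F_2'''$, so it suffices to treat this group. Let $Q=F_2/F_2''$, with generators $x,y$, and let $A=F_2''/F_2'''$. Magnus [21] embeds $\Gamma$ in $\mathbb Z[Q]^2\rtimes Q$, compatibly with the projection to $Q$. The ring $\mathbb Z[Q]$ has no zero divisors, since $Q$ is orderable.

The elements $x$ and $[x,y]$ generate a copy of $\mathbb Z\wr\mathbb Z$ in $Q$. It contains a copy of the group $G$ from Section 7.2. The exponent sum $\theta$ of $y$ vanishes on $G$.

Lift the generators $s$ of $G$ to elements $\tilde s\in\Gamma$, respecting inverses. For some constant $C$, every word in these lifts has its module coordinate supported on $\{|\theta|\le C\}$. By translating, choose a non-zero $e\in A$ supported on $\{\theta>C\}$.

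In (6), replace $(s,1)$ by $(1,e)\tilde s$, and replace each $(1,c)$ by $(1,ce)$. A word that represented $(g,f)$ now represents $(1,fe)\tilde w$, where $\tilde w$ is the corresponding word in the lifts.

If this element is trivial, then $g=1$, and the disjoint supports force $fe=0$. So $f=0$, and the original word was null. Conversely, the null word of Lemma 7.2 remains null, because $\tilde w$ is freely trivial. This completes the proof of Theorem 1.3. ∎

## 8. Extensions and obstacles

Algorithm 1 uses unbounded searches, and we obtain no complexity bound for it. We also do not settle either problem in $\mathsf{SL}(3,\mathbb Z)$.

The next class to consider after Theorem 1.1 is that of abelian-by-polycyclic groups. Here Lemma 4.1 fails. For example, let $G=\mathbb Z^2\rtimes\langle t\rangle\le\mathsf{SA}(2,\mathbb Z)$ with $t$ hyperbolic. Each $D_\chi$ can be taken to be $\{t\}$ or $\{t^{-1}\}$, and the closure of a finite set $B$ is then only $B\langle t\rangle$.

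Theorem 1.2 leaves open the binary forms of positive even degree. There the non-negative forms make up an invariant cone, so the argument of Section 6.1 does not apply. The first case is $\mathbb Z^3\rtimes\mathsf{SL}(2,\mathbb Z)$, with the action on quadratic forms.
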